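\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title[Small knots and thick non-Haken manifolds]
{Small knots in $S^3$ and thick non-Haken manifolds with large Heegaard distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T. Li has shown that closed non-Haken 3-manifolds can have Heegaard
splittings of arbitrarily large distance. We prove that this also happens for
knots in $S^3$: there are hyperbolic tunnel number one knots of arbitrarily
large distance whose exteriors contain no closed essential surface. The same
construction gives closed non-Haken hyperbolic manifolds of Heegaard genus two,
with unbounded distance and volume, whose injectivity radii have a common
positive lower bound.
\end{abstract}

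\maketitle

\section{Introduction}\label{intro}

A. Hatcher and W. Thurston proved in \cite{HT} that the exterior of a 2-bridge
knot contains no closed essential surface, while M. Eudave-Mu\~noz \cite{EM}
found such surfaces in the exteriors of many other tunnel number one knots. The
problem of deciding which tunnel number one knots carry them is posed in
\cite{ER}. The Hempel distance \cite{He} of a Heegaard splitting bounds the
genus of an essential surface from below \cite{Har,Sch}, and Y. Minsky,
Y. Moriah and S. Schleimer \cite{MMS} constructed knots in $S^3$ of arbitrarily
large distance; it does not follow that these knots carry no closed essential
surface at all. For closed manifolds that step was taken by T. Li \cite{Li}, who
constructed non-Haken manifolds with splittings of any given genus $g\geq2$ and
arbitrarily large distance.

In this paper we answer two questions left open by these results. Can a small
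knot in $S^3$ have arbitrarily large distance? Can non-Haken manifolds of
bounded genus have arbitrarily large distance without developing short
geodesics? Here all surfaces are orientable. A closed connected surface is
{\it essential} if it is a sphere bounding no ball, or if it has positive genus
and is incompressible and not boundary parallel. A manifold is {\it small} if it
contains no closed essential surface, and a knot is small if its exterior is. The
{\it distance} of a splitting is the least distance in the curve graph between a
meridian of one side and a meridian of the other.

Both answers come from one family of splittings, which we now describe. Let $Q$
be a once-holed torus, $H=Q\times[-1,1]$, and $S=\partial H$. Let $s_0,s_1$ be a
basis of $H_1(Q)$ and put $s_{j+2}=s_{j+1}+s_j$. Denote by $a_j$ and $b_j$ the
essential arc and the circle of slope $s_j$ in $Q$. The circle
$c_j=\partial(a_j\times[-1,1])$ bounds a disk in $H$; let $\tau_j$ be the Dehn
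twist about $c_j$, taken in the same direction for all $j$. The map
$s_j\mapsto s_{j+1}$ is induced by an orientation reversing homeomorphism of
$Q$. Its product with the reflection of $[-1,1]$ is an orientation preserving
homeomorphism $\psi$ of $H$ with $\psi(c_j)=c_{j+1}$.

Let $V$ be the handlebody bounded by $S$ in which $\beta_0=b_0\times\{1\}$ and
$\beta_1=b_1\times\{-1\}$ bound disks, so that $V\cup_S H=S^3$. If $Z$ is a
compression body with outer boundary $S$ and $\varphi$ is a homeomorphism of
$S$, we write $\varphi(Z)$ for the compression body whose meridians are the
images of those of $Z$. Given $m$ and integers $n=(n_0,\dots,n_{m+2})$, set
$$g=\tau_0^{n_0}\tau_1^{n_1}\cdots\tau_{m+2}^{n_{m+2}},$$
a map which extends over $H$, and define
$$K_m(n)=g(b_{m+3}\times\{0\})\subset H\subset S^3,\qquad
M_m(n)=V\cup_S g\psi^m(V).$$
The surface $S$ is a genus two Heegaard surface both for the closed manifold
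$M_m(n)$ and for the exterior $X_m(n)$ of the knot $K_m(n)$.

\begin{thm}\label{main}
There is a constant $N$, independent of $m$, such that if $m\geq 8$ and
$n_j\geq N$ for all $j$, then
\begin{enumerate}
\item[(a)] $X_m(n)$ and $M_m(n)$ are small, and
\item[(b)] their splittings along $S$ have distance at least $m/11-3$.
\end{enumerate}
\end{thm}

The two questions are then answered as follows.

\begin{thm}\label{knots}
For every $d$ there is a small hyperbolic knot in $S^3$, of tunnel number one,
whose exterior has a genus two Heegaard splitting of distance at least $d$.
\end{thm}

\begin{thm}\label{thick}
For each $N'\geq N$ there are $\rho>0$ and $m_0$ such that, if $m\geq m_0$ and
$N\leq n_j\leq N'$ for all $j$, then $M_m(n)$ is a closed non-Haken hyperbolic
manifold of Heegaard genus two with injectivity radius at least $\rho$. The
distance and the volume of these manifolds tend to infinity with $m$.
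\end{thm}

By \cite[Theorem 2.0.3]{CGLS} the knots of Theorem~\ref{knots} have no essential
meridional surfaces either, and by \cite{Hat} all but finitely many surgeries on
each of them are non-Haken. Small manifolds of large Heegaard {\it genus} are due
to I. Agol \cite{Ag}, and small knots of large genus to W. Worden \cite{Wo}.

The existence of non-Haken manifolds of large distance is Li's theorem; what
Theorem~\ref{thick} adds is the bound on the injectivity radius. The usual way to
keep a Dehn filling small is to avoid the slopes given by Hatcher's theorem
\cite{Hat}. These depend on the whole link, so the cores of the fillings may have
to become shorter as the link grows. For this reason it is important that $N$
does not depend on $m$. We treat only genus two, and we do not answer the
question of F. Calegari and N. Dunfield \cite[Question 1.5]{CD} of whether a
non-Haken manifold can have arbitrarily {\it large} injectivity radius.

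Part of our approach resembles the one used by E. Ram\'{\i}rez-Losada and
L. G. Valdez-S\'anchez \cite{RV} for $(1,1)$ knots, after \cite{FH,HT}: an
essential surface is put in a position of least complexity with respect to the
levels of a product neighborhood of a Heegaard surface, and is then read off one
layer at a time. Section~\ref{levels} sets up the levels. The layers between them
are the $A$-regions of \cite{Ag}, where it is also observed that twisting along a
curve does not affect a surface running parallel to it. In \cite{RV} the Euler
characteristic limits the number of saddles. No such limit is available here, and
Section~\ref{boundary} uses normal surfaces to prove a quadratic inequality, which refines the
sign argument of \cite{Hat} and shows that an essential surface misses the
twisting curves. In Section~\ref{closed} we prove that such a surface runs
parallel to {\it every} twisting curve that matters, so it would remain essential
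after all the twisting is undone; this gives Theorem~\ref{main}(a).
Section~\ref{distance} contains the distance estimate and the proofs of
Theorems~\ref{knots} and \ref{thick}.

\section{Levels and blocks}\label{levels}

We treat the two families together, writing $W(n)=V\cup_S g(Z)$. In the
{\it closed case} $Z=\psi^m(V)$ and $W(n)=M_m(n)$. In the {\it knot case}
$Z=H\setminus\intr N(b_{m+3}\times\{0\})$ and $W(n)=X_m(n)$; here $c_{m+3}$ is
the only nonseparating meridian of $Z$, and all other meridians are disjoint from
it. In either case $Z$ is the image under $\psi^m$ of a compression body
independent of $m$.

For $|i-j|=1,2,3,4,5$ the determinant of $s_i,s_j$ has absolute value
$1,1,2,3,5$, respectively. Hence:
\begin{enumerate}
\item[(C1)] $\{c_j,c_{j+1},c_{j+2}\}$ is a pants decomposition of $S$, and each
of its two pairs of pants is adjacent to all three curves;
\item[(C2)] $c_i$ and $c_j$ intersect essentially for $3\leq|i-j|\leq5$, since
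the arcs $a_i$ and $a_j$ do.
\end{enumerate}

\begin{lem}\label{base}
\begin{enumerate}
\item[(i)] $V$ is a product $\Pi\times I$ over a pair of pants, with
$c_0,c_1,c_2$ the cores of the vertical annuli. The vertical disks over the three
seams of $\Pi$ are bounded by $\beta_0,\beta_1$ and a third curve $\beta_2$,
where $\beta_i$ misses $c_i$ and meets each of the other two curves once.
\item[(ii)] $W(0)$ contains no essential surface of positive genus.
\end{enumerate}
\end{lem}

\begin{proof}
Each pair of pants of $S\setminus(c_0\cup c_1\cup c_2)$ meets $\beta_0$ in one
arc from $c_1$ to $c_2$, meets $\beta_1$ in one arc from $c_0$ to $c_2$, and is
cut by these arcs into a disk. So there is a homeomorphism from one pair of pants
to the other which is the identity on the boundary and matches the arcs. This
gives (i).

The curve $c=\partial Q\times\{0\}$ cuts off a once-holed torus containing
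$\beta_0$, so it bounds a disk $D$ in $V$; also $\psi(c)=c$. In the closed case
$c$ therefore bounds disks on both sides of $S$. Then $\pi_1(W(0))$ is a free
product of two cyclic groups, and contains no fundamental group of a closed
surface of positive genus. In the knot case $D\cup(Q\times\{0\})$ is a Heegaard
torus of $S^3$ containing $K_m(0)$, and torus knots are small.
\end{proof}

Isotope $\psi$ so that there are annular neighborhoods $A_j=\psi^j(A_0)$ of the
$c_j$, any three consecutive ones being disjoint. Write
$W(0)=V\cup(S\times[-1,m+1])\cup Z$, and for $0\leq j\leq m+2$ let
$$N_j=A_j\times\Big(\big[j-\tfrac94,\,j+\tfrac14\big]\cap
\big[-\tfrac14,\,m+\tfrac14\big]\Big),\qquad T_j=\partial N_j.$$
These solid tori are disjoint. Let $E$ be the result of removing their interiors
from $W(0)$.

Choose nonintegral heights $t_0<\dots<t_{m+2}$ such that $A_j\times\{t_j\}$ is
properly embedded in $N_j$. Cutting along these annuli and regluing by the twists
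$\tau_j^{n_j}$ turns $W(0)$ into $W(n)$. This does not change $E$, and the levels
$S\times\{t\}$ remain copies of the Heegaard surface. Equivalently, $W(n)$ is
obtained from $E$ by filling each $T_j$ along $\mu_j+n_j\lambda_j$, where $\mu_j$
is the meridian of $N_j$ and $\lambda_j$ is the slope of the level circles. Since
all twists have the same direction, the intersection number $\mu_j\cdot\lambda_j$
on $\partial E$ does not depend on $j$. We keep the name $N_j$ for the filling
solid torus.

For $i=0,\dots,m$ the surface $\Sigma_i=E\cap(S\times\{i\})$ consists of two
pairs of pants, with boundary on $T_i\cup T_{i+1}\cup T_{i+2}$. These surfaces
cut $E$ into {\it blocks} $B_0,\dots,B_{m+1}$, where $B_i$ lies between
$\Sigma_{i-1}$ and $\Sigma_i$, $B_0\cong V$, and $B_{m+1}\cong Z$. Their boundary
circles, which we call the {\it rims}, cut each $T_j$ into at most six annuli.
The map $\Psi(x,t)=(\psi(x),t+1)$ carries $B_i$ to $B_{i+1}$ for $1\leq i<m$.

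\begin{lem}\label{blocks}
\begin{enumerate}
\item[(i)] Let $1\leq i\leq m$ and $j\in\{i,i+1\}$. Then $B_i$ is a product
$Y\times I$ over a four-holed sphere, in which each of $Y\times\{0\}$ and
$Y\times\{1\}$ consists of two of the four pairs of pants in $\partial B_i$
joined by an annulus of $T_j$. The other four annuli of $B_i\cap\partial E$ are
vertical.
\item[(ii)] Each $\Sigma_i$ is incompressible, and $E$ is irreducible and
boundary irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
The complement of $A_i\cup A_{i+1}$ in $S$ is a four-holed sphere $Y_0$. The arcs
$a_{i-1}$ and $a_{i+2}$ are the diagonals of the square obtained by cutting $Q$
along $a_i\cup a_{i+1}$, so $c_{i-1}$ and $c_{i+2}$ lie in $Y_0$ and meet twice.
Now $B_i\cong Y_0\times I$. The annuli of $T_i$ and $T_{i+1}$ are vertical, and
those of $T_{i-1}$ and $T_{i+2}$ are neighborhoods of $c_{i-1}\times\{0\}$ and
$c_{i+2}\times\{1\}$. This is the exterior in $S^3$ of the 1-skeleton of a
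tetrahedron, with an annulus around each edge and a pair of pants at each vertex.
The three pairs of opposite edges correspond to $T_i$, to $T_{i+1}$, and to
$T_{i-1}\cup T_{i+2}$. Rotations of the tetrahedron permute these pairs, and (i)
follows.

The pairs of pants are incompressible in the product blocks. In the knot case
they are incompressible in $B_{m+1}$ as well, because $c_m,c_{m+1},c_{m+2}$
represent $\pm2,\pm1,\pm1$ times the meridian of the knot in $H_1(Z)$ and so
bound no disks in $Z$. As the blocks are irreducible, so is $E$. Since
$\partial E$ consists of more than one torus, it is incompressible.
\end{proof}

We will use the following consequence of \cite[Proposition 3.1]{Wa}.
\begin{enumerate}
\item[(W)] Let $Y$ be a pair of pants or a four-holed sphere. A connected
incompressible surface in $Y\times I$, other than a disk or a sphere, whose
boundary lies in a collar of $\partial Y\times I$ in $\partial(Y\times I)$ and is
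essential there, is either an annulus parallel into that collar or is
{\it horizontal}, that is, isotopic to $Y\times\{1/2\}$.
\end{enumerate}

\section{Surfaces meeting the twisting curves}\label{boundary}

In this section we show that long twists, all in one direction, create no
essential surfaces meeting the solid tori $N_j$. We use normal surfaces in
triangulations which need not be simplicial; see \cite{Ma}.

Triangulate $\Sigma_0$ with one vertex on each rim and no other vertices, and
carry this triangulation to each $\Sigma_i$ by $\Psi^i$. Divide each annulus
between consecutive rims into two triangles. Extend these triangulations over the
blocks, in such a way that $B_1,\dots,B_m$ are translates of $B_1$ under $\Psi$,
$B_0$ does not depend on $m$, and $B_{m+1}$ is the translate of a block which
does not depend on $m$. Only finitely many triangulated blocks occur. All
constants below, including those implied by the symbol $O(\cdot)$, depend only on
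these blocks.

For an oriented triangle $\Delta$, let $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$
assign weights to the three types of normal arc, listed in the cyclic order of
the corners they cut off, and put
$$\omega_\Delta(x,y)=\sum_{i\bmod3}(x_iy_{i+1}-x_{i+1}y_i).$$
For an oriented triangulated surface $P$, let $\omega_P$ be the sum of the
$\omega_\Delta$ over its triangles. This is Thurston's alternating form; it
changes sign with the orientation of $P$.

\begin{lem}\label{form}
\begin{enumerate}
\item[(i)] If $x,y$ are disjoint systems of closed normal curves in $P$, then
$\omega_P(x,y)=0$.
\item[(ii)] If $x,y$ are any systems of closed normal curves in a component $P$
of $\Sigma_i$, then $\omega_P(x,y)=0$.
\item[(iii)] If $x,y$ are nonnegative solutions of the matching equations of a
block $B$ which together use at most one quadrilateral type in each tetrahedron,
then $\omega_{\partial B}(\partial x,\partial y)=0$.
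\end{enumerate}
\end{lem}

\begin{proof}
Orient the edges of a triangle $\Delta$ as its boundary. Give a pair consisting
of a point of $x$ and a point of $y$ on the same edge the sign $+1$ if the point
of $x$ comes first, and $-1$ otherwise. Two arcs of the same type contribute two
opposite signs. An arc of $x$ at corner $i$ and an arc of $y$ at corner $i\pm1$
contribute the single sign $\pm1$. So $\omega_\Delta(x,y)$ is the sum of these
signs. Every edge met by the curves is counted twice, with opposite orientations,
which proves (i).

In (ii) all vertices lie on $\partial P$. A closed normal curve is therefore
essential, hence parallel to a rim, and is determined up to normal isotopy by
that rim. The three such curves can be made disjoint, so (ii) follows from (i).

In (iii) the interior faces cancel, so that
$\omega_{\partial B}(\partial x,\partial y)$ is the sum of the corresponding
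terms for the boundaries of the tetrahedra. Two compatible normal disks in a
tetrahedron can be chosen disjoint, and each term vanishes by (i) and
bilinearity.
\end{proof}

\begin{lem}\label{uniform}
There is a constant $N_0$, independent of $m$, with the following property. If
$n_j\geq N_0$ for all $j$, then $E$ contains no incompressible and boundary
incompressible surface whose boundary is nonempty, lies in
$T_0\cup\dots\cup T_{m+2}$, and has slope $\mu_j+n_j\lambda_j$ on each $T_j$ that
it meets.
\end{lem}

\begin{proof}
Let $F$ be such a surface, with $k_j\geq0$ boundary components on $T_j$. Isotope
$F$ so that it meets each rim of $T_j$ in $k_j$ points, which is the least
possible number. By Lemma~\ref{blocks}(ii) we can now isotope $F$ to a normal
surface. Normalization does not increase the number of intersections with any
edge, so each rim of $T_j$ is still met $k_j$ times, and $\partial F$ crosses
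each annulus of $T_j$ in $k_j$ spanning arcs.

For a block $B$, let $x_B$ be the normal coordinate vector of $F\cap B$, and let
$\kappa_B$ be the sum of the $k_j$ over the tori $T_j$ meeting $B$. A block meets
at most four of the tori and a torus meets at most four blocks, so
\begin{equation}\label{local}
\sum_B\kappa_B^2\leq16\sum_jk_j^2.
\end{equation}

The nonnegative solutions of the matching equations of $B$ whose support lies in
that of $x_B$ form a cone, generated by finitely many normal surfaces. Only
finitely many such cones occur, and we fix generators for each. Express $x_B$ as
a nonnegative combination of generators, and write
$$x_B=w_B+r_B,$$
where $w_B$ collects the generators which miss the rims. Every other generator
meets the rims at least once, while $F\cap B$ meets them at most $12\kappa_B$
times. Hence all coordinates of $r_B$ are $O(\kappa_B)$. Lemma~\ref{form}(iii)
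gives
\begin{equation}\label{zero}
\sum_B\omega_{\partial B}(\partial x_B,\partial w_B)=0.
\end{equation}
In the knot case $F$ misses the boundary of the knot exterior, so that torus
contributes nothing. We estimate the contributions of the pairs of pants and of
the annuli separately.

{\it The pairs of pants.} Let $P$ be a component of some $\Sigma_i$, lying in the
blocks $B$ and $B'$. Restricted to $P$ we have $x=w+r=w'+r'$, where $x$
represents $F\cap P$ and $w,w'$ are combinations of closed curves. The two blocks
induce opposite orientations on $P$, so its contribution to \eqref{zero} is
$$\omega_P(x,w-w')=\omega_P(w,w-w')+\omega_P(r,r'-r)=\omega_P(r,r'),$$
by Lemma~\ref{form}(ii). This is $O(\kappa_B\kappa_{B'})$.

{\it The annuli.} Let $R$ be an annulus of $T_j$ in the block $B$, and put
$k=k_j$. It has two spanning edges $e,e'$, which we label by the same rule in all
the annuli, using the orientation of $\partial E$. Each of its two triangles has
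a rim as its base. By the matching equations, $\partial F$ has the same
coordinates $(p,q,u)$ in both triangles: $p$ arcs from the base to $e$, $q$ arcs
from the base to $e'$, and $u$ arcs from $e$ to $e'$. We have $p+q=k$. Also
$pqu=0$, since otherwise the innermost arcs at a vertex would form an arc with
both ends on the same rim.

The restriction of $w_B$ to $R$ is a multiple $(0,0,u')$ of the core, and
$u-u'=O(\kappa_B)$. The two triangles contribute equally, so, with a sign which
is the same for all annuli,
\begin{equation}\label{ann}
\omega_R(\partial x_B,\partial w_B)=\pm2u'(p-q)=\pm2u(p-q)+O(\kappa_B^2).
\end{equation}

Direct $e$ and the arcs of $\partial F$ across $R$ in the same direction, and let
$\theta_R$ be their algebraic intersection number. If $u=0$ then
$|\theta_R|\leq k$. If $u>0$ and $q=0$, the arcs cross $e$ exactly $u+k$ times,
always in the same sense. If $u>0$ and $p=0$, they cross it $u$ times in the
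opposite sense. In every case $u(p-q)=\pm k\theta_R+O(k^2)$, again with a
universal sign. So \eqref{ann} equals $2\epsilon k_j\theta_R+O(\kappa_B^2)$, for
a fixed $\epsilon=\pm1$.

The edges $e$ of the annuli of $T_j$ join up into a circle of slope
$\mu_j+e_j\lambda_j$. The integers $e_j$ are bounded independently of $j$ and
$m$, since the triangulated tori are translates of finitely many models.
Intersecting this circle with $\partial F$ gives
$$\sum_{R\subset T_j}\theta_R=(\mu_j\cdot\lambda_j)\,k_j(n_j-e_j).$$
Substituting these estimates into \eqref{zero} and using \eqref{local}, we obtain
a constant $C$, independent of $m$, $n$ and $F$, such that
$$\Big|\sum_j(n_j-e_j)k_j^2\Big|\leq C\sum_jk_j^2.$$
If every $n_j$ exceeds $C+\max|e_j|$, then all $k_j$ vanish, contrary to the
assumption that $\partial F$ is nonempty.
\end{proof}

\section{Closed surfaces}\label{closed}

We now consider essential surfaces of $W(n)$ which lie in $E$. We say that a
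closed surface $F\subset\intr E$ {\it touches} $T_j$ if there is an embedded
annulus in $E$, with interior disjoint from $F$, which joins a circle in $F$ to a
circle of slope $\lambda_j$ in $T_j$. This property is unchanged by isotopies of
$F$ in $E$.

\begin{lem}\label{touch}
Let $F\subset\intr E$ be a closed surface of positive genus which is essential in
$W(n)$. Then $F$ touches $T_j$ for $0\leq j\leq m$, and in the closed case also
for $j=m+1,m+2$.
\end{lem}

\begin{proof}
A compression body contains no closed essential surface, so it suffices to show
that if $F$ does not touch $T_j$ then it misses a copy of the Heegaard surface.

The surface $F$ is incompressible in $E$. Isotope it in $E$ so that it is
transverse to $\Sigma_0\cup\dots\cup\Sigma_m$ and meets these levels in the least
number of circles. By Lemma~\ref{blocks}(ii), the circles are essential in $F$
and in the levels, and $F$ meets each block in an incompressible surface with no
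disk components. Each circle is parallel to a rim, and we move it into a thin
collar of that rim.

Suppose that $F$ does not touch $T_j$. Then no circle is parallel in its level to
a rim of $T_j$, since the one nearest to the rim would cut off an annulus as in
the definition.

{\bf Case (A):} \ {\it $j=0$ or $1$.}

We apply (W) to $B_0\cong\Pi\times I$, using Lemma~\ref{base}(i). A horizontal
component of $F\cap B_0$ would have a boundary circle parallel to a rim of $T_j$.
So all components are annuli, which can be moved into a thin collar of
$\partial E$. Then $F$ misses the Heegaard surface $S\times\{-1\}$.

{\bf Case (B):} \ {\it $2\leq j\leq m$.}

Give each of $B_{j-1}$ and $B_j$ the product structure of Lemma~\ref{blocks}(i)
in which the annuli of $T_j$ lie in the horizontal boundary. The boundary of the
part of $F$ in either block lies in a collar of the vertical boundary, so (W)
applies. We move the annulus components into a thin collar of the vertical
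boundary.

If there were horizontal components, the vertical annulus from the core of the
annulus $T_j\cap(Y\times\{0\})$ to the lowest of them would show that $F$ touches
$T_j$. Hence there are none, and $F\cap(S\times[j-2,j])$ lies in thin
neighborhoods of $N_{j-2}$, $N_{j-1}$, $N_{j+1}$ and $N_{j+2}$.

Of these four solid tori, the level $S\times\{j-1\}$ meets only $N_{j-1}$ and
$N_{j+1}$. The first ends at height $j-3/4$ and the second begins at height
$j-5/4$. Push the level up to height $j-1/2$ over a neighborhood of $A_{j-1}$,
and down to height $j-3/2$ over a disjoint neighborhood of $A_{j+1}$. The new
surface stays above $N_{j-2}$, which ends at height $j-7/4$, and below $N_{j+2}$,
which begins at height $j-1/4$. It is therefore a Heegaard surface disjoint from
$F$.

{\bf Case (C):} \ {\it $j=m+1$ or $m+2$, in the closed case.}

Here $B_{m+1}\cong\psi^m(V)$ is also a product over a pair of pants, and the
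argument of Case (A) shows that $F$ misses $S\times\{m+1\}$.
\end{proof}

\begin{lem}\label{untwist}
Let $F\subset\intr E$ be a closed surface of positive genus which is essential in
$W(n)$ and touches $T_j$. If $n'$ differs from $n$ only in the entry $n_j$, then
$F$ is essential in $W(n')$.
\end{lem}

\begin{proof}
Cut $W(n)$ open along $F$. Let $U$ be the union of $N_j$ and a regular
neighborhood in $E$ of an annulus joining $F$ to $T_j$. Since $\lambda_j$ meets
the filling slope once, $U$ is a solid torus which meets the rest of the cut
manifold in a longitudinal annulus. So removing $U$ does not change the
homeomorphism type of the cut manifold, and what remains does not depend on
$n_j$. Thus $W(n)$ and $W(n')$, cut along $F$, are homeomorphic by a map
preserving the copies of $F$. Incompressibility and boundary parallelism of $F$
are properties of the cut manifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
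Let $n_j\geq N_0$ for all $j$. Recall that a connected incompressible surface in
an irreducible manifold bounded by tori is either boundary incompressible or a
boundary parallel annulus.

Suppose first that $W(n)$ contains an essential sphere, and choose one which
meets $\bigcup N_j$ in the least number of meridian disks. This number is
positive, as $E$ is irreducible. By minimality the part of the sphere in $E$ is
incompressible, and it is not a boundary parallel annulus because the sphere
bounds no ball. This contradicts Lemma~\ref{uniform}, so $W(n)$ is irreducible.

Now suppose that $F$ is an essential surface of positive genus, and isotope it to
meet $\bigcup N_j$ in the least number of meridian disks. Then $F\cap E$ is
incompressible and boundary incompressible, so $F\subset\intr E$ by
Lemma~\ref{uniform}. The annuli provided by Lemma~\ref{touch} lie in $E$ and do
not depend on the fillings. We may therefore apply Lemma~\ref{untwist} to the
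indices one after another.

In the closed case we find that $F$ is essential in $W(0)$. In the knot case we
find that $F$ is essential in $W(0,\dots,0,n_{m+1},n_{m+2})$, and this manifold
is again $W(0)$ because $\tau_{m+1}$ and $\tau_{m+2}$ fix $c_{m+3}$. Both
conclusions contradict Lemma~\ref{base}(ii).
\end{proof}

\section{Distance and injectivity radius}\label{distance}

We say that two curves in $S$ {\it cross} if they intersect essentially. We write
$d$ for distance in the curve graph, and $d_Y$ for the diameter of the
projections to a subsurface $Y$; for the annulus with core $\gamma$ we write
$d_\gamma$. We need the following facts, in which $L\geq3$ and $G\geq4$ are
constants.
\begin{enumerate}
\item[(P1)] If $\alpha,\alpha'$ cross $\gamma$ but do not cross each other, then
$d_\gamma(\alpha,\alpha')\leq2$. For any $\alpha,\alpha'$ crossing $\gamma$,
applying the $r$th power of the twist about $\gamma$ to $\alpha'$ makes
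$d_\gamma(\alpha,\alpha')$ at least $|r|$ minus a constant depending only on
$\alpha,\alpha',\gamma$ \cite{MM2}.
\item[(P2)] If $\alpha,\gamma,\gamma'$ cross pairwise and
$d_\gamma(\alpha,\gamma')\geq L$, then $d_{\gamma'}(\alpha,\gamma)\leq L$
\cite{Be}.
\item[(P3)] If every vertex of a geodesic in the curve graph has nonempty
projection to a proper subsurface $Y$, then its endpoints satisfy $d_Y\leq G$
\cite[Theorem 3.1]{MM2}.
\end{enumerate}
The way we combine these facts is a standard one; compare \cite{BLMR}. Throughout
we assume that $n_j\geq N$ for all $j$, where $N\geq N_0$ is large compared with
the constants that appear. None of these constants depends on $m$ or $n$.

For $0\leq j\leq m+3$ put $g_j=\tau_0^{n_0}\cdots\tau_{j-1}^{n_{j-1}}$ and
$\gamma_j=g_j(c_j)$, so that $g=g_{m+3}$. All indices below lie in this range. By
(C1), $g_j(c_i)=\gamma_i$ for $j-3\leq i\leq j+2$. Thus any six consecutive
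curves $\gamma_i$ are the image of six consecutive curves $c_i$ under one
homeomorphism, and they satisfy (C1) and (C2). Moreover
$\gamma_{j+3}=g_j\tau_j^{n_j}(c_{j+3})$. By (P1) and the symmetry $\psi$, there
is a constant $C_0$ such that
\begin{equation}\label{twist}
d_{\gamma_j}(\gamma_{j-3},\gamma_{j+3})
=d_{c_j}(c_{j-3},\tau_j^{n_j}c_{j+3})\geq N-C_0\qquad(3\leq j\leq m).
\end{equation}

A curve $\alpha$ crossing $\gamma_k$ will be called {\it behind} $\gamma_k$ if
$d_{\gamma_k}(\alpha,\gamma_{k-3})\leq L+2$, and {\it ahead of} $\gamma_k$ if
$d_{\gamma_k}(\alpha,\gamma_{k+3})\leq L+2$. By \eqref{twist}, if $\alpha$ is
behind $\gamma_k$ and $\alpha'$ is ahead of it, then
\begin{equation}\label{apart}
d_{\gamma_k}(\alpha,\alpha')>G.
\end{equation}

\begin{lem}\label{order}
\begin{enumerate}
\item[(i)] If $\alpha$ crosses $\gamma_j$ and
$d_{\gamma_j}(\alpha,\gamma_{j+3})\geq L+2$, then $\alpha$ is behind $\gamma_k$
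for all $k\geq j+3$. If instead $d_{\gamma_j}(\alpha,\gamma_{j-3})\geq L+2$, then
$\alpha$ is ahead of $\gamma_k$ for all $k\leq j-3$.
\item[(ii)] $\gamma_i$ is behind $\gamma_k$ for $k\geq i+3$, and ahead of
$\gamma_k$ for $k\leq i-3$.
\item[(iii)] If $k-i\geq11$, then every curve crosses $\gamma_i$ or $\gamma_k$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry we consider only the first statements of (i) and (ii). Let
$j+3\leq k\leq j+5$. Then $\gamma_k$ crosses $\gamma_j$ but not $\gamma_{j+3}$,
so $d_{\gamma_j}(\alpha,\gamma_k)\geq L$. Hence $\alpha$ crosses $\gamma_k$, by
(P1), and $d_{\gamma_k}(\alpha,\gamma_j)\leq L$, by (P2). As $\gamma_j$ does not
cross $\gamma_{k-3}$, the curve $\alpha$ is behind $\gamma_k$. By \eqref{twist}
the hypothesis of (i) now holds with $k$ in place of $j$, and (i) follows by
induction.

Part (ii) holds for $i+3\leq k\leq i+5$ because $\gamma_i$ does not cross
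$\gamma_{k-3}$. It follows for larger $k$ from \eqref{twist} and (i).

Suppose that $\alpha$ crosses neither $\gamma_i$ nor $\gamma_k$, and let
$i+3\leq l\leq k-3$. By (ii) and \eqref{apart} we have
$d_{\gamma_l}(\gamma_i,\gamma_k)>4$, so by (P1) the curve $\alpha$ does not cross
$\gamma_l$. If $k-i\geq11$, then $\alpha$ belongs to both of the pants
decompositions $\{\gamma_{i+3},\gamma_{i+4},\gamma_{i+5}\}$ and
$\{\gamma_{i+6},\gamma_{i+7},\gamma_{i+8}\}$. These have no curve in common,
which proves (iii).
\end{proof}

The next lemma locates the meridians. It uses the wave argument familiar from
\cite{Ko}.

\begin{lem}\label{meridians}
Let $\delta$ be a meridian of $V$. Let $\delta'$ be any meridian of $g(Z)$ in the
closed case, and let $\delta'=\gamma_{m+3}$ in the knot case. Then, for
$5\leq k\leq m-3$, the curve $\delta$ is behind $\gamma_k$ and $\delta'$ is ahead
of $\gamma_k$.
\end{lem}

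\begin{proof}
We claim that for some distinct $i,j\in\{0,1,2\}$ the curve $\delta$ crosses
$c_j$ and $d_{c_j}(\delta,\beta_i)$ is bounded by a universal constant. This is
clear if $\delta$ is one of $\beta_0,\beta_1,\beta_2$.

Otherwise, realize all curves as geodesics in a hyperbolic metric. The curves
$\beta_i$ form a pants decomposition by meridians. An outermost disk argument
shows that $\delta$ contains an essential arc $\eta$ in one of its pairs of pants
with both ends on the same curve $\beta_j$. By Lemma~\ref{base}(i), $c_j$ meets
this pair of pants in an arc joining the other two boundary curves, so $\eta$
crosses $c_j$.

In the annular cover corresponding to $c_j$, take a lift of $\delta$ which
crosses the core along a lift of $\eta$. Beyond each end of that arc it stays in
a half-plane bounded by a lift of $\beta_j$. Since $\beta_j$ is disjoint from
$c_j$ and from $\beta_i$, for $i\neq j$, these half-planes miss the lifts of
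$\beta_i$ which cross the core. So our lift of $\delta$ misses them too, and the
claim follows.

Fix a curve $\sigma_j$ which crosses $c_j$ and misses the other two of
$c_0,c_1,c_2$. By the claim, $d_{c_j}(\delta,\sigma_j)$ is uniformly bounded. The
map $g_j$ fixes $\sigma_j$ and $c_j=\gamma_j$, so
$$d_{\gamma_j}(\sigma_j,\gamma_{j+3})=d_{c_j}(\sigma_j,\tau_j^{n_j}c_{j+3}),$$
which is at least $N$ minus a constant. Hence
$d_{\gamma_j}(\delta,\gamma_{j+3})\geq L+2$, and Lemma~\ref{order}(i) shows that
$\delta$ is behind $\gamma_k$ for all $k\geq5$.

In the knot case the statement about $\delta'$ is Lemma~\ref{order}(ii). In the
closed case $g^{-1}(\delta')$ is a meridian of $\psi^m(V)$. By the claim there is
$j\in\{m,m+1,m+2\}$ such that $g^{-1}(\delta')$ crosses $c_j$ and has projection
uniformly close to that of $\sigma=\psi^m(\sigma_{j-m})$. We have
$$g^{-1}(\gamma_j)=c_j,\qquad
g^{-1}(\gamma_{j-3})=\tau_{m+2}^{-n_{m+2}}\cdots\tau_j^{-n_j}(c_{j-3}),$$
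and all the twists here other than $\tau_j$ fix $\sigma$. As before we get
$d_{\gamma_j}(\delta',\gamma_{j-3})\geq L+2$, and Lemma~\ref{order}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\delta,\delta'$ be as in Lemma~\ref{meridians}. By \eqref{apart} and (P3),
\begin{enumerate}
\item[($*$)] for $5\leq k\leq m-3$, every geodesic from $\delta$ to $\delta'$ has
a vertex which does not cross $\gamma_k$.
\end{enumerate}
By Lemma~\ref{order}(iii), one vertex can serve at most $11$ of these $m-7$
indices. Hence $d(\delta,\delta')\geq(m-7)/11-1$. In the knot case every meridian
of $g(Z)$ is within distance one of $\delta'$. In both cases the splitting has
distance at least $(m-7)/11-2\geq m/11-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{knots}]
Take $n_j=N$ for all $j$, and $m$ so large that $m/11-3\geq\max\{d,3\}$. By
Theorem~\ref{main}, the knot $K_m(n)$ is small and its exterior has a genus two
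splitting of distance at least $\max\{d,3\}$. A manifold with a splitting of
distance at least $3$ contains no essential disk or annulus \cite{Sch}, so the
knot is neither trivial nor a torus knot. It therefore has tunnel number one.
Being small, it is not a satellite, so it is hyperbolic by Thurston's theorem.
\end{proof}

To bound the injectivity radius we use the model manifolds of J. Brock,
Y. Minsky, H. Namazi and J. Souto. Let $\DD$ be the set of meridians of $V$, and
fix a complete marking $\nu$ of $S$ with base $\{c_0,c_1,c_2\}$. For a gluing of
two handlebodies, their theorem compares the hyperbolic metric, by a uniformly
bilipschitz homeomorphism, with a model made of two fixed pieces and the
universal curve over a uniformly thick Teichm\"uller geodesic. It yields the
following.

\begin{thm}[{\cite[Theorem 8.1]{BMNS}}]\label{model}
For each $R>0$ there are $D$ and $\rho>0$ such that $V\cup_S\varphi(V)$ is
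hyperbolic, with injectivity radius at least $\rho$, whenever
\begin{enumerate}
\item[(i)] $d_Y(\nu,\varphi\nu)\leq R$ for every proper essential subsurface $Y$,
\item[(ii)] $d(\nu,\varphi\nu)\leq d(\DD,\varphi\nu)+R$ and
$d(\nu,\varphi\nu)\leq d(\nu,\varphi\DD)+R$, and
\item[(iii)] $d(\nu,\varphi\nu)>D$.\hfill\qed
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thick}]
We check these conditions for $\varphi=g\psi^m$, with $R$ depending only on $N'$.
Put $\nu_j=g_j\psi^j(\nu)$ for $0\leq j\leq m$, and $\nu_{m+1}=\varphi\nu$. The
marking $\nu_j$ contains $\gamma_j$. For $j<m$ the pair $(\nu_j,\nu_{j+1})$ is a
homeomorphic image of $(\nu,\tau_0^{n_j}\psi\nu)$, and the last pair is an image
of $(\nu,\tau_0^{n_m}\tau_1^{n_{m+1}}\tau_2^{n_{m+2}}\nu)$. Since $n_j\leq N'$,
there are finitely many such pairs up to homeomorphism. So
$d_Y(\nu_j,\nu_{j+1})\leq R_1$ for all $j$ and $Y$, where $R_1$ depends only on
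$N'$.

The count made in the proof of Theorem~\ref{main}(b), with Lemma~\ref{order}(ii)
in place of Lemma~\ref{meridians}, gives
$$d(\gamma_i,\gamma_k)\geq(k-i-5)/11-1\qquad(i<k).$$
Thus $\gamma_0,\dots,\gamma_{m+1}$ is a uniform quasigeodesic, and (iii) holds
for large $m$. The curve graph is hyperbolic \cite{MM1}, so a geodesic between
two vertices of this path stays within a uniform distance $h$ of the subpath
between them.

Given $Y$, let $\alpha$ be one of its boundary curves. The indices $j$ with
$d(\gamma_j,\alpha)\leq h+2$ lie in an interval $J$, possibly empty, of uniformly
bounded length. A geodesic joining two vertices on the same side of $J$ stays at
distance at least $3$ from $\alpha$, so (P3) bounds $d_Y$ between its ends.
Across $J$ the projection changes by at most $(|J|+1)R_1$. This proves (i).

For (ii), let $\delta\in\DD$ and put $\delta'=\varphi(\beta_0)$, which lies at
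bounded distance from $\varphi\nu$. By ($*$), a geodesic from $\delta$ to
$\delta'$ passes within distance one of $\gamma_5$, and $d(\gamma_5,\nu)\leq5$.
Hence $d(\nu,\varphi\nu)$ exceeds $d(\delta,\varphi\nu)$ by at most a constant.
The second inequality follows in the same way from $\beta_0$ and $\gamma_{m-3}$,
since $\gamma_m\in\varphi\nu$.

By Theorem~\ref{model}, for large $m$ the manifold $M_m(n)$ is hyperbolic with
injectivity radius at least $\rho$. In particular its Heegaard genus is exactly
two. It is non-Haken by Theorem~\ref{main}(a), and its distance tends to infinity
by Theorem~\ref{main}(b).

Finally, a genus two splitting of distance greater than $4$ is the only genus two
splitting of its manifold \cite{ST}, so a given manifold occurs for only finitely
many $m$. There are only finitely many closed hyperbolic 3-manifolds with
injectivity radius at least $\rho$ and volume below a given bound. Hence the
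volumes tend to infinity as well.
\end{proof}

\end{document}
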